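\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\Mid}{Mid}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathfrak p}

\title[Extending local isometries]{Extending local isometries of gyrovector spaces without simple connectivity or surjectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hatori proved that a bijective isometry between connected open subsets of simply connected generalized gyrovector spaces (GGVs) with real value-line structure extends to a global isometry. He left open whether simple connectivity is automatic and whether monodromy can occur. We settle both questions: the midpoints of every GGV satisfy Busemann's convexity inequality, so every GGV is contractible. We prove the extension theorem for arbitrary GGVs and for maps whose image is not assumed open. Under a rank condition, no assumption on the image is needed at all. In particular, every map that locally preserves the Kobayashi distance, from a connected open subset of a bounded symmetric domain into a domain of the same finite rank, is a real triple homomorphism followed by a transvection. This extends a theorem of Lemmens and Walsh from global to local maps and from finite to arbitrary dimension.
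\end{abstract}

\maketitle

\section{Introduction}

A map is \emph{isometric} if it preserves distances; it need not be onto. It is \emph{locally isometric} if it is isometric on some ball about each point. Subsets carry the restricted ambient distance, and $B(a,R)$ denotes an open ball.

\subsection{Previous results}

Mankiewicz \cite{Man} proved that a bijective isometry between connected open subsets of normed spaces extends to an affine isometry. For Banach spaces, Mori \cite{Mori} showed that an isometric map on a ball extends as soon as its image has an interior point. He deduced that a locally isometric surjection with separable domain is an isometry; see also \cite{Basso}. Ishiki \cite{Ish} showed that this fails without separability, even for bijections.

The nonlinear theorem is due to Hatori \cite[Theorem A]{Hat}. It concerns the GGVs of Abe and Hatori \cite{AH}.

\begin{quote}
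Let $G_1,G_2$ be \emph{simply connected} GGVs with \emph{real value-line structure}. Every isometric map of a nonempty connected open subset of $G_1$ \emph{onto an open subset} of $G_2$ extends uniquely to a bijective isometry. The extension is $x\mapsto b\oplus S(x)$, where $S$ preserves gyroaddition and scalar multiplication.
\end{quote}

He applies this to the Kobayashi distance on bounded symmetric domains and to the Thompson and Hilbert metrics on cones \cite[Theorems B and C]{Hat}. In \cite[Remark A.5]{Hat} he leaves two questions open. Must a GGV with real value-line structure be contractible, or at least simply connected? Can the continuation of a local isometry have nontrivial monodromy?

For maps that are not onto, Lemmens and Walsh \cite{LW} treat \emph{globally defined} Kobayashi isometric maps between \emph{finite-dimensional} bounded symmetric domains of equal rank. If the source is irreducible, such a map is holomorphic or antiholomorphic. If it is holomorphic and fixes $0$, it is a triple homomorphism. Earlier work of Kim and Seo \cite{KS} assumed $C^1$ regularity. The proof in \cite{LW} uses the horofunction boundary, so it does not apply to maps defined on small open sets.

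\subsection{New results}

A \emph{point reflection} of a metric space, with centre $c$, is an isometric involution $s$ such that $d(x,sx)=2d(x,c)$ for all $x$. A \emph{reflection space} is a nonempty metric space $X$, with a point reflection $s_c$ centred at each $c\in X$, such that for all $x,y\in X$ some $c$ satisfies $s_cx=y$. Completeness is not assumed. Every GGV is a reflection space (Section \ref{sec:ggv}).

\begin{theorem}\label{thm:convex}
In a reflection space the point $c=m(x,y)$ with $s_cx=y$ is unique, and
\begin{equation}\label{eq:bus}
d\bigl(m(x,y),m(x',y')\bigr)\le \tfrac12d(x,x')+\tfrac12d(y,y').
\end{equation}
In every GGV, $d(t\otimes x,t\otimes y)\le t\,d(x,y)$ for $0\le t\le1$. Every GGV is contractible.
\end{theorem}

This answers both of Hatori's questions, since monodromy is an action of the fundamental group. An inequality of this kind is taken as an axiom by Lawson and Lim \cite{LL}.

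Call a set \emph{convex} if it is closed under $m$, and a map on a convex set \emph{affine} if it preserves $m$.

By a \emph{Finsler symmetric space} we mean a finite-dimensional simply connected Riemannian symmetric space $M$ of nonpositive curvature, with a second metric $d$ such that the geodesic symmetries are $d$-isometric and $v\mapsto d(o,\Exp_o v)$ is a norm on $T_oM$. These are the usual invariant Finsler metrics; see \cite{HSWW}. With its geodesic symmetries, $(M,d)$ is a reflection space. Its rank is the Riemannian rank.

\begin{theorem}[Main theorem]\label{thm:main}
Let $X,Y$ be reflection spaces, let $U\subset X$ be nonempty, connected and open, and let $f:U\to Y$ be locally isometric. Assume one of the following.
\begin{enumerate}
\item[(a)] There is a ball $B\subset U$ such that $f|_B$ is isometric and $f(B)$ has an interior point.
\item[(b)] $X$ is complete and separable, and $f(U)$ is not meagre in $Y$.
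\item[(c)] For some $r\ge1$, any two points of $X$ lie in an affine isometric copy of an $r$-dimensional normed space whose unit ball is a polytope, and every finite subset of $Y$ lies in an affine isometric copy of a Finsler symmetric space of rank at most $r$.
\end{enumerate}
Then $f$ has a unique isometric extension $F:X\to Y$, and $F$ is affine. In cases \textup{(a)} and \textup{(b)}, $F$ is onto.
\end{theorem}

For Banach spaces, (a) and (b) follow from Mori's work. Condition (c) involves only the two spaces. It holds when $X,Y$ are Finsler symmetric spaces, the maximal flats of $X$ have a polyhedral norm, and $\rank Y\le\rank X$. The dimension of $Y$ may be much larger than that of $X$.

The first corollary contains Hatori's Theorem A. It drops the first two hypotheses emphasized above and weakens the third.

\begin{corollary}\label{cor:ggv}
Let $G_1,G_2$ be arbitrary GGVs and let $U\subset G_1$ be connected and open. Suppose that $f:U\to G_2$ preserves the gyrometric and that $f(U)$ has an interior point. Then $f(x)=b\oplus S(x)$ for a unique $b\in G_2$ and a unique bijection $S:G_1\to G_2$ preserving $\oplus$ and $\otimes$.

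The map $S$ multiplies the metric $d$ by a constant. If the two value lines and their operations coincide, in particular if both are real, then $S$ preserves the gyrometric.
\end{corollary}

The second corollary removes every assumption on the image from the extension statements of Hatori's Theorems B and C, in the following cases of equal rank. As in \cite{Hat}, $g_b$ is the transvection taking $0$ to $b$.

\begin{corollary}\label{cor:bsd}
\textup{(i)} Let $D,D'$ be the open unit balls of nonzero JB$^*$-triples $E,E'$ of the same finite rank and of arbitrary dimensions. Let $U\subset D$ be nonempty, connected and open, and let $f:U\to D'$ be locally isometric for the Kobayashi distances of $D$ and $D'$. Then
\[
f(z)=g_b(Tz)\qquad(z\in U)
\]
for a unique $b\in D'$ and a unique isometric real-linear triple homomorphism $T:E\to E'$. If $D$ is irreducible, $f$ is holomorphic or antiholomorphic.

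\textup{(ii)} Let $\Omega,\Omega'$ be finite-dimensional symmetric cones of the same rank. Every locally isometric map from a nonempty connected open subset of $\Omega$ into $\Omega'$, for the Thompson metrics, has a unique isometric extension to $\Omega$, and this extension is affine. The same holds for the Hilbert metrics on the projectivized cones.
\end{corollary}

For globally defined maps we can also drop polyhedrality. This gives equal-rank rigidity for all invariant norms.

\begin{theorem}\label{thm:global}
Let $X,Y$ be Finsler symmetric spaces with $\rank Y\le\rank X$. If $f:X\to Y$ is isometric, then the ranks are equal and $f$ is affine, that is, totally geodesic.
\end{theorem}

\subsection{Sources of the arguments}
The doubling argument in Lemma \ref{lem:disp} comes from the proofs of the Mazur--Ulam theorem by Vogt and V\"ais\"al\"a \cite{Vai}, and a form of it appears in \cite{AH}. We combine it with the classical fact that the displacement of an isometry bounds its stable translation length. Lemma \ref{lem:lens} is the midpoint principle of \cite{Man,Hat}. The maps $f_v$ in Proposition \ref{prop:ext} are Hatori's reflection steps. Lemma \ref{lem:double} is the nonlinear version of \cite[Lemma 1]{Mori}, and the Baire argument for (b) is Mori's. The proof of Theorem \ref{thm:global} uses a lemma of Figiel \cite{Fig}.

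\section{Convexity of reflection spaces}

\begin{lemma}\label{lem:disp}
Let $s,t$ be point reflections of a metric space $Z$, with centres $a,b$. Then $d(sx,tx)\ge2d(a,b)$ for every $x\in Z$. If $Z$ is bounded, then $a=b$.
\end{lemma}

\begin{proof}
Put $g=ts$. Since $sa=a$ and $sg^n=g^{-n}s$, we have $s(g^na)=g^{-n}a$. Hence
\[
d(a,g^{2n}a)=d(g^{-n}a,g^na)=2d(a,g^na).
\]
Also $d(a,ga)=d(a,ta)=2d(a,b)$. So $d(a,g^Na)=2Nd(a,b)$ whenever $N$ is a power of $2$. This proves the second assertion. For the first, the triangle inequality gives
\[
2Nd(a,b)=d(a,g^Na)\le 2d(a,x)+Nd(x,gx)=2d(a,x)+Nd(tx,sx).
\]
Divide by $N$ and let $N\to\infty$.
\end{proof}

From now on $X,Y$ are reflection spaces. Lemma \ref{lem:disp} shows that $m(x,y)$ is unique and that
\[
d(m(x,y),m(x,y'))\le\tfrac12d(y,y').
\]
As $m$ is symmetric, two applications give \eqref{eq:bus}.

We record some consequences. The point $m(x,y)$ is at distance $\frac12d(x,y)$ from both $x$ and $y$. By \eqref{eq:bus} with $x'=y'$, open and closed balls are convex. If $\alpha,\beta:\R\to X$ are continuous and affine, then $t\mapsto d(\alpha(t),\beta(t))$ is midpoint convex, hence convex. Finally, an affine map $f$ on a convex set $C$ satisfies
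\begin{equation}\label{eq:cov}
f(s_cx)=s_{f(c)}f(x)\qquad\text{whenever }x,\ s_cx\in C,
\end{equation}
because $c=m(x,s_cx)$.

Put $\Mid(x,y)=\{z: d(x,z)=d(z,y)=\frac12d(x,y)\}$.

\begin{lemma}\label{lem:lens}
An isometric map $f$ of $\Mid(x,y)\subset X$ onto $\Mid(x',y')\subset Y$ sends $m(x,y)$ to $m(x',y')$. In particular, every surjective isometry between reflection spaces is affine.
\end{lemma}

\begin{proof}
Put $c=m(x,y)$ and $c'=m(x',y')$. Since $s_c$ exchanges $x$ and $y$, it restricts to a point reflection of the bounded space $\Mid(x,y)$. The map $f^{-1}s_{c'}f$ is another one, with centre $f^{-1}(c')$. Apply Lemma \ref{lem:disp}.
\end{proof}

The \emph{$n$th subdivision} from $x$ to $y$ is the sequence $x=x_0,x_1,\dots,x_N=y$, with $N=2^n$, obtained by inserting midpoints between consecutive terms $n$ times. Consecutive terms are at distance $d(x,y)/N$.

\begin{lemma}\label{lem:affine}
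\textup{(i)} Two affine maps on a convex set $C$ that agree near a point of $C$ are equal.

\textup{(ii)} Every subdivision satisfies $x_j=m(x_{j-1},x_{j+1})$ for $0<j<N$. If $n\ge1$ and a map $f$ into $Y$ satisfies $f(x_j)=m(f(x_{j-1}),f(x_{j+1}))$ for $0<j<N$, then $f(m(x,y))=m(f(x),f(y))$.
\end{lemma}

\begin{proof}
(i) Suppose the maps agree near $a$. By \eqref{eq:cov}, agreement at $a$ and at $m(a,x)$ implies agreement at $x$. Iterating $x\mapsto m(a,x)$ brings any point of $C$ close to $a$.

(ii) Call $(p_j)_{j\in\mathbb Z}$ a progression if $p_j=m(p_{j-1},p_{j+1})$ for all $j$. Any two consecutive terms can be prescribed, and they determine the progression. Since $s_{p_j}$ is affine, $(s_{p_j}p_{j+k})_k$ is a progression. It agrees with $(p_{j-k})_k$ at $k=0,1$, so
\begin{equation}\label{eq:prog}
p_j=m(p_{j-k},p_{j+k})\qquad(j,k\in\mathbb Z).
\end{equation}
Take the progression with $p_0=x_0$ and $p_1=x_1$. Since $x_{2^i}=m(x_0,x_{2^{i+1}})$ for $i<n$, induction and \eqref{eq:prog} give $p_{2^i}=x_{2^i}$ for $i\le n$. Thus $p_N=y$, and \eqref{eq:prog} then gives $p_j=x_j$ for $0\le j\le N$.

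Under the hypothesis on $f$, the points $f(x_j)$ are consecutive terms of a progression in $Y$. Apply \eqref{eq:prog} to it with $j=k=N/2$.
\end{proof}

\subsection{Generalized gyrovector spaces}\label{sec:ggv}
Let $(G,\oplus,\otimes,\phi)$ be a GGV with identity $e$ and gyrometric $\rho(x,y)=\|\phi(x\ominus y)\|$. Its value line $\{\pm\|\phi(x)\|:x\in G\}$ is a one-dimensional real vector space, whose operations need not be the usual ones. We use the following facts from \cite[Propositions 3.5, 5.1 and 6.1]{AH}.
\begin{itemize}
\item There is a linear bijection $\nu$ from the value line onto $\R$, strictly increasing on nonnegative values, such that $d=\nu\circ\rho$ is a metric. For a real value line we take $d=\rho$.
\item Left translations $x\mapsto a\oplus x$ are surjective isometries.
\item The map $s_cx=(2\otimes c)\ominus x$ is a point reflection of $(G,d)$ with centre $c$. It exchanges $x$ and $y$ when $c$ is their gyromidpoint.
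\end{itemize}
Thus $(G,d)$ is a reflection space, and all topological notions refer to $d$. The scalar axioms give
\[
s_{t\otimes x}(u\otimes x)=(2t-u)\otimes x,\qquad d(t\otimes x,u\otimes x)=|t-u|\,d(e,x).
\]
So $t\mapsto t\otimes x$ is continuous and affine. By left translation, any two points of $G$ lie on an isometric copy of $\R$.

\begin{proof}[End of the proof of Theorem \ref{thm:convex}]
The function $t\mapsto d(t\otimes x,t\otimes y)$ is convex and vanishes at $0$. It is therefore at most $t\,d(x,y)$ on $[0,1]$. Hence
\[
d(t\otimes x,u\otimes y)\le d(x,y)+|t-u|\,d(e,y)\qquad(t,u\in[0,1]).
\]
So $(t,x)\mapsto t\otimes x$ is a continuous homotopy from the constant map $e$ to the identity.
\end{proof}

\begin{lemma}\label{lem:ops}
A continuous affine map $S$ between GGVs with $S(e)=e$ preserves $\oplus$ and $\otimes$. Conversely, a map preserving $\oplus$ and $\otimes$ is affine.
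\end{lemma}

\begin{proof}
We have $m(e,a)=\frac12\otimes a$, so $a\oplus x=s_{m(e,a)}s_ex$. By \eqref{eq:cov}, $S$ preserves $\oplus$. The continuous affine maps $t\mapsto S(t\otimes x)$ and $t\mapsto t\otimes S(x)$ agree at $0$ and $1$. Hence they agree at the integers, at the dyadic rationals, and everywhere. The converse follows from the formula for $s_c$.
\end{proof}

\section{Extension from a ball}

\begin{proposition}\label{prop:ext}
Every affine map $f:B(a,R)\to Y$ extends uniquely to an affine map $F:X\to Y$. If $f$ is isometric, so is $F$. If the image of $f$ has an interior point, $F$ is onto.
\end{proposition}

\begin{proof}
Uniqueness is Lemma \ref{lem:affine}(i). For existence it suffices to extend $f$ affinely to $B(a,9R/8)$ and iterate.

For $v\in B(a,R/4)$ put $c=m(a,v)$ and define
\[
f_v=s_{f(c)}\circ f\circ s_c:B(v,R)\to Y.
\]
This map is affine by Lemma \ref{lem:lens}. If $z\in B(a,3R/4)$, then $z\in B(v,R)$, so both $z$ and $s_cz$ lie in $B(a,R)$. Then \eqref{eq:cov} gives $f_v(z)=f(z)$. By Lemma \ref{lem:affine}(i), any two maps $f_v,f_w$ agree on the convex set $B(v,R)\cap B(w,R)$, and $f_a=f$. They therefore define a single extension $f'$ on the union of their domains.

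Let $x\in B(a,9R/8)$, and let $v$ be the point following $a$ in the third subdivision from $a$ to $x$. Then $d(a,v)<R/4$ and $d(v,x)<63R/64$, so $B(x,R/64)\subset B(v,R)$. Thus $f'$ is defined on $B(a,9R/8)$ and preserves the midpoint of any two points of this ball at distance less than $R/64$. By Lemma \ref{lem:affine}(ii) it is affine on this ball.

Suppose $f$ is isometric. We show that $d(Fx,Fy)=d(x,y)$. Applying the reflection $s_{m(a,x)}$ and using \eqref{eq:cov}, we may assume $x=a$. Replacing $y$ by $m(a,y)$ halves both sides, so we may also assume $y\in B(a,R)$. There the equality holds.

Finally, suppose $F(X)$ contains a ball about $b$. By \eqref{eq:cov}, if $m(b,y)\in F(X)$, then $y=s_{m(b,y)}b\in F(X)$. Iterating $y\mapsto m(b,y)$ shows that $F(X)=Y$.
\end{proof}

\begin{lemma}\label{lem:seed}
Let $A\subset X$ and let $f:A\to Y$ be isometric. Suppose $a$ is interior to $A$ and $f(a)$ is interior to $f(A)$. Then $f$ agrees near $a$ with a surjective isometry $F:X\to Y$.
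\end{lemma}

\begin{proof}
For small $R$, the map $f$ sends $B(a,R)$ onto $B(f(a),R)$. Let $x,y\in B(a,R/2)$. Then $\Mid(x,y)\subset B(a,R)$ and $\Mid(fx,fy)\subset B(f(a),R)$, so $f$ maps the first set onto the second. By Lemma \ref{lem:lens}, $f$ is affine on $B(a,R/2)$. Apply Proposition \ref{prop:ext}.
\end{proof}

The next lemma propagates agreement without any surjectivity.

\begin{lemma}\label{lem:double}
Let $B(a,R)\subset A\subset X$, and let $h:A\to X$ be isometric and equal to the identity near $a$. Then $h$ is the identity on $A\cap B(a,2R)$.
\end{lemma}

\begin{proof}
Suppose $h$ is the identity on $B(a,\varepsilon)$, where $0<\varepsilon\le R$. Let $x\in A\cap B(a,2\varepsilon)$. Then $d(z,hx)=d(z,x)$ for all $z\in B(a,\varepsilon)$. Both $\Mid(a,x)$ and $\Mid(a,hx)$ lie in $B(a,\varepsilon)$, so they are equal. Lemma \ref{lem:lens}, applied to the identity map, gives $m(a,x)=m(a,hx)$. Reflecting $a$ in this point gives $x=hx$.

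Repeating this step, we reach $\varepsilon=R$, and one more step proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, cases \textup{(a)} and \textup{(b)}]
Assume (a). By Lemma \ref{lem:seed} with $A=B$, the map $f$ agrees near some point with a surjective isometry $F$, which is affine. Put $h=F^{-1}\circ f$, and let $W$ be the nonempty open set of points of $U$ near which $h$ is the identity.

Let $x\in U\cap\overline W$, and let $h$ be isometric on $B(x,2\delta)\subset U$. Choose $a\in W\cap B(x,\delta)$. Lemma \ref{lem:double} shows that $h$ is the identity on $B(a,\delta)$, so $x\in W$. By connectedness $W=U$, and $F$ extends $f$. If $F'$ is another isometric extension, apply Lemma \ref{lem:double} to $F^{-1}\circ F'$ with arbitrarily large $R$ to get $F'=F$.

Assume (b). Cover $U$ by countably many closed balls, each contained in an open ball on which $f$ is isometric. Their images are complete, hence closed. Since $f(U)$ is not meagre, one of them has an interior point. Thus (a) holds.
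\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ggv}]
We have $d_2(fx,fy)=\theta(d_1(x,y))$, where $\theta=\nu_2\circ\nu_1^{-1}$ is strictly increasing on the set of distances occurring in $U$, and $\theta(0)=0$. We first show that $\theta$ is linear near $0$.

Choose $a,R,R'$ with $B(a,R)\subset U$ and $B(f(a),R')\subset f(U)$. The domain of $\theta$ contains $[0,R)$ and its range contains $[0,R')$. So there is $\varepsilon\in(0,R)$ with $\theta(\varepsilon)<R'$.

Let $t,u\ge0$ with $t+u\le\varepsilon$, and choose $x$ with $d_1(a,x)=t+u$. Dividing a geodesic from $a$ to $x$ gives $\theta(t+u)\le\theta(t)+\theta(u)$. On a geodesic from $f(a)$ to $f(x)$, the point at distance $\theta(t)$ from $f(a)$ has the form $f(z)$. Then $d_1(a,z)=t$, so $d_1(z,x)\ge u$ and
\[
\theta(t+u)=\theta(t)+\theta(d_1(z,x))\ge\theta(t)+\theta(u).
\]
Being additive and increasing on $[0,\varepsilon]$, the function $\theta$ equals $t\mapsto\lambda t$ there, for some $\lambda>0$.

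So $f$ is locally isometric for the metrics $\lambda d_1$ and $d_2$. Condition (a) holds for the $d_1$-ball $B(a,\varepsilon/2)$, whose image contains $B(f(a),\lambda\varepsilon/2)$. Let $F$ be the extension given by Theorem \ref{thm:main}, and put $b=F(e)$ and $S(x)=(\ominus b)\oplus F(x)$. By Lemma \ref{lem:ops}, $S$ preserves the operations.

Any map $b\oplus S$ as in the statement is affine, so uniqueness follows from Lemma \ref{lem:affine}(i). If the value lines coincide, take $\nu_1=\nu_2$; then $\lambda=1$.
\end{proof}

\section{Rigidity in equal rank}

Let $M$ be a Finsler symmetric space, and fix any $o\in M$. Write $M=G/K$, where $G$ is the group generated by products of two geodesic symmetries and $K$ is the compact stabilizer of $o$. The group $G$ preserves $d$. Let $\mathfrak g=\mathfrak k\oplus\p$ be the Cartan decomposition, with $\p=T_oM$. The map $\Exp v=\exp(v)o$ is a diffeomorphism $\p\to M$, with inverse $\Log$.

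The space $\p$ carries the norm $\|v\|=d(o,\Exp v)$ and the Riemannian inner product $\langle\cdot,\cdot\rangle$. Both are $K$-invariant. Put $|v|=\langle v,v\rangle^{1/2}$ and $\|\varphi\|_*=\max_{\|v\|\le1}\langle\varphi,v\rangle$.

We use two standard facts \cite[Chapter V]{Hel}. The rank is the largest dimension of an abelian subspace of $\p$. For $u,v\in\p$,
\begin{equation}\label{eq:curv}
\langle[[u,v],v],u\rangle=0\quad\Longleftrightarrow\quad[u,v]=0.
\end{equation}
For independent $u,v$, the left side says that their plane has zero sectional curvature.

\begin{lemma}\label{lem:tangent}
Let $u,v,\varphi\in\p$.
\begin{enumerate}
\item[(i)] $\|u-v\|\le d(\Exp u,\Exp v)$.
\item[(ii)] If $d(\Exp u,\Exp v)=\|u\|+\|v\|$, then $\|u-v\|=\|u\|+\|v\|$.
\item[(iii)] If $\|\varphi\|_*\le1$ and $\langle\varphi,v\rangle=\|v\|$, then $[\varphi,v]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\chi(t)=d(\Exp tu,\Exp tv)$ is convex by \eqref{eq:bus}. As $t\downarrow0$,
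\begin{equation}\label{eq:tangent}
\chi(t)=\|\Log(\exp(-tu)\exp(tv)o)\|=t\|u-v\|+O(t^2).
\end{equation}
Hence $\|u-v\|\le\chi(1)$, which is (i). In case (ii), the triangle inequality gives, for $0\le t\le1$,
\[
\chi(t)\ge\chi(1)-(1-t)(\|u\|+\|v\|)=t(\|u\|+\|v\|).
\]
Now use \eqref{eq:tangent}.

For (iii), note that $[\varphi,v]\in\mathfrak k$. The function $t\mapsto\langle\varphi,\Ad(\exp t[\varphi,v])v\rangle$ is at most $\|v\|$, with equality at $t=0$. So its derivative $\langle[[\varphi,v],v],\varphi\rangle$ at $0$ vanishes. Apply \eqref{eq:curv}.
\end{proof}

The rank hypothesis enters through the next lemma. The vectors $\varphi_i$ in it are not assumed to commute with one another.

\begin{lemma}\label{lem:average}
Suppose $\rank M\le r$. Let $P$ be a set and $g:P\to\p$ a map. Let $\varphi_1,\dots,\varphi_r\in\p$ commute with every $g(z)$, and suppose the functions $\ell_i(z)=\langle\varphi_i,g(z)\rangle$ are linearly independent on $P$. Then $\rank M=r$, and some maximal abelian subspace of $\p$ has a basis $v_1,\dots,v_r$ with
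\[
g(z)=\sum_{i=1}^r\ell_i(z)v_i\qquad(z\in P).
\]
\end{lemma}

\begin{proof}
Let $H$ be the compact group of all $k\in K$ such that $\Ad(k)$ fixes every $g(z)$. Average with respect to its Haar probability measure:
\[
\psi_i=\int_H\Ad(k)\varphi_i\,dk.
\]
Then $\psi_i$ is fixed by $H$, commutes with every $g(z)$, and satisfies $\langle\psi_i,g(z)\rangle=\ell_i(z)$. In particular the $\psi_i$ are linearly independent.

By the Jacobi identity, $[\psi_i,\psi_j]\in\mathfrak k$ commutes with every $g(z)$. Its one-parameter group thus lies in $H$ and fixes $\psi_j$. Hence $[[\psi_i,\psi_j],\psi_j]=0$, and $[\psi_i,\psi_j]=0$ by \eqref{eq:curv}.

So the $\psi_i$ span an abelian subspace $\mathfrak a$ of dimension $r$, which is maximal by the rank bound. Each $g(z)$ commutes with $\mathfrak a$ and therefore lies in $\mathfrak a$. Take for $(v_i)$ the basis of $\mathfrak a$ dual to $(\psi_i)$.
\end{proof}

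\begin{lemma}\label{lem:poly}
Let $V$ be an $r$-dimensional normed space whose unit ball is a polytope, and let $\delta>0$. There are $w_1,\dots,w_r\in V$ of norm $\delta$ and a number $\eta\in(0,\delta)$ with the following property.

Let $P\subset\{z\in V:\|z\|\le\eta\}$ contain $0$ and span $V$. Let $f$ be an isometric map from $P\cup\{\pm w_1,\dots,\pm w_r\}$ into a Finsler symmetric space $M$ of rank at most $r$, and take $o=f(0)$. Then there is a linear isomorphism $L$ of $V$ onto a maximal abelian subspace of $\p$ such that $f(z)=\Exp(Lz)$ for all $z\in P$.
\end{lemma}

\begin{proof}
The functionals defining the facets of the unit ball span $V^*$. Choose linearly independent ones $\ell_1,\dots,\ell_r$, and choose $w_i/\delta$ in the relative interior of the facet $\{\ell_i=1\}$. The norm equals $\ell_i$ near $w_i$, so for small $\eta$,
\[
\|w_i\pm z\|=\delta\pm\ell_i(z)\qquad(\|z\|\le\eta,\ 1\le i\le r).
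\]

Given $P$ and $f$, put $g=\Log\circ f$. Then $g(0)=0$ and $\|g(z)\|=\|z\|$. By Lemma \ref{lem:tangent}(i), $g$ is $1$-Lipschitz. By Lemma \ref{lem:tangent}(ii), $\|g(w_i)-g(-w_i)\|=2\delta$. Choose $\varphi_i$ with
\[
\|\varphi_i\|_*=1,\qquad\langle\varphi_i,g(w_i)-g(-w_i)\rangle=2\delta.
\]
For $z\in P$,
\begin{align*}
\langle\varphi_i,g(w_i)-g(z)\rangle&\le\|g(w_i)-g(z)\|\le\delta-\ell_i(z),\\
\langle\varphi_i,g(z)-g(-w_i)\rangle&\le\|g(z)-g(-w_i)\|\le\delta+\ell_i(z).
\end{align*}
The left sides add up to $2\delta$, and so do the right sides. Hence equality holds throughout. By Lemma \ref{lem:tangent}(iii), $\varphi_i$ commutes with $g(w_i)-g(z)$. Comparing with the case $z=0$, we obtain
\[
[\varphi_i,g(z)]=0,\qquad\langle\varphi_i,g(z)\rangle=\ell_i(z)\qquad(z\in P).
\]
Since $P$ spans $V$, the $\ell_i$ are independent on $P$. Apply Lemma \ref{lem:average} and put $Lz=\sum_i\ell_i(z)v_i$.
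\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, case \textup{(c)}]
We first show that any isometric map $f:B\to Y$ on a ball $B=B(a,R)$ of $X$ is affine.

Let $x,y\in B$. Choose an affine isometric map $\iota:V\to X$, with $V$ as in Lemma \ref{lem:poly}, and points $p,q\in V$ with $\iota(p)=x$ and $\iota(q)=y$. Fix
\[
0<\delta<R-\max\{d(a,x),d(a,y)\},
\]
and take $w_i$ and $\eta$ from that lemma. Choose $N=2^n\ge2$ so large that $\zeta=(q-p)/N$ has norm at most $\eta$. The points $x_j=\iota(p+j\zeta)$ form the $n$th subdivision from $x$ to $y$. Since closed balls are convex, the closed ball of radius $\delta$ about each $x_j$ lies in $B$.

Fix $0<j<N$. The map $f_j(z)=f(\iota(p+j\zeta+z))$ is defined and isometric for $\|z\|\le\delta$. Let $P$ be a finite spanning subset of $\{\|z\|\le\eta\}$ containing $0$ and $\pm\zeta$. By hypothesis, $f_j(P\cup\{\pm w_1,\dots,\pm w_r\})$ lies in an affine isometric copy of a Finsler symmetric space of rank at most $r$. Lemma \ref{lem:poly} gives $f_j(\pm\zeta)=\Exp(\pm L\zeta)$, with base point $f_j(0)$. Thus
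\[
f(x_j)=m(f(x_{j-1}),f(x_{j+1})).
\]
By Lemma \ref{lem:affine}(ii), $f(m(x,y))=m(f(x),f(y))$, as claimed.

Now let $f:U\to Y$ be locally isometric. On each ball $B$ where it is isometric, Proposition \ref{prop:ext} extends $f|_B$ to an affine isometric map $F_B:X\to Y$. By Lemma \ref{lem:affine}(i), overlapping balls give the same map. As $U$ is connected, all the $F_B$ equal one map $F$, which extends $f$. Any other isometric extension is affine by the first part of the proof, and so equals $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Put $r=\rank X$ and $M=Y$; we may assume $r\ge1$. Any two points of $X$ lie in a maximal flat, which is an affine isometric copy of an $r$-dimensional normed space $V$. We may place the origin of $V$ at their midpoint. Take $o=f(0)$. It suffices to show that $\rank M=r$ and that the $1$-Lipschitz map $g=\Log\circ f|_V$ is linear.

Let $w\in V$ be a unit vector at which the norm is differentiable, with derivative $\ell$. Figiel's lemma says that a $1$-Lipschitz function $h:V\to\R$ with $h(tw)=t$ for all $t\in\R$ equals $\ell$. Indeed,
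\[
t-\|tw-z\|\le h(z)\le\|tw+z\|-t,
\]
and both bounds tend to $\ell(z)$ as $t\to\infty$.

By Lemma \ref{lem:tangent}(ii), $\|g(nw)-g(-nw)\|=2n$. A vector $\varphi_n$ with $\|\varphi_n\|_*=1$ that norms this difference satisfies $\langle\varphi_n,g(tw)\rangle=t$ for $|t|\le n$. Let $\varphi$ be a cluster point of $(\varphi_n)$. Then $\langle\varphi,g(tw)\rangle=t$ for all $t$. Since $\|g(tw)\|=|t|$, Lemma \ref{lem:tangent}(iii) gives $[\varphi,g(tw)]=0$.

For $\tau\in\R$ define the $1$-Lipschitz function
\[
h_\tau(z)=\bigl\langle\varphi,\Log\bigl(\exp(-\tau\varphi)f(z)\bigr)\bigr\rangle+\tau|\varphi|^2.
\]
By the commutation just proved, $\exp(-\tau\varphi)f(tw)=\Exp(g(tw)-\tau\varphi)$. So $h_\tau(tw)=t$, and hence $h_\tau=\ell$ for every $\tau$. In particular $\langle\varphi,g(z)\rangle=\ell(z)$.

Let $d_0$ be the Riemannian distance of $M$. The first variation formula gives
\[
\frac{d}{d\tau}\,\tfrac12d_0(\Exp\tau\varphi,f(z))^2=\tau|\varphi|^2-h_\tau(z)=\tau|\varphi|^2-\langle\varphi,g(z)\rangle.
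\]
Integrating over $[0,1]$ yields $d_0(\Exp\varphi,\Exp g(z))=|\varphi-g(z)|$. By the flat triangle lemma \cite[II.2.9]{BH}, the triangle with vertices $o$, $\Exp\varphi$, $\Exp g(z)$ is degenerate or bounds a flat totally geodesic triangle. In both cases $[\varphi,g(z)]=0$.

Points of differentiability are dense in the unit sphere of $V$, so the corresponding functionals $\ell$ span $V^*$. Choose $r$ independent ones and apply Lemma \ref{lem:average} with $P=V$.
\end{proof}

\section{Bounded symmetric domains and cones}

\begin{proof}[Proof of Corollary \ref{cor:bsd}]
(i) By \cite[Lemma 3.1 and Proposition 3.2]{Hat}, $D$ is a GGV with
\[
a\oplus z=g_a(z),\qquad t\otimes\tanh u=\tanh(tu).
\]
Its reflections are the holomorphic point symmetries. Its gyrometric is the Kobayashi distance $\artanh\|g_{-a}(z)\|$. Moreover,
\begin{equation}\label{eq:flow}
\frac{d}{dt}\Big|_{t=0}g_{\tanh tu}(z)=u-\{z,u,z\}.
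\end{equation}

Let $r$ be the common rank. A \emph{frame} is a family of $r$ mutually orthogonal nonzero tripotents. A JB$^*$-triple of finite rank is a finite $\ell^\infty$-sum of finite-dimensional Cartan factors, spin factors, and operator spaces $B(\C^k,\mathcal H)$ with $\mathcal H$ a Hilbert space \cite{Chu}. So every finite subset of $E$ or $E'$ lies in a finite-dimensional subtriple of rank $r$.

The unit ball of such a subtriple is a Hermitian symmetric space of noncompact type and rank $r$, with $\Exp_0=\tanh$. Its maximal abelian subspaces are the real spans of frames, every vector lies in one of them, and $\|\sum t_ie_i\|=\max|t_i|$ for a frame $(e_i)$ \cite[\S\S3--5]{Loos}. By the formulas above, this ball is a Finsler symmetric space, and its inclusion in $D$ or $D'$ is affine and isometric.

Thus condition (c) holds, and $f$ has a unique isometric extension $F$, which is affine. Put
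\[
b=F(0),\qquad S=g_{-b}\circ F,\qquad T=\artanh\circ S\circ\tanh.
\]
By Lemma \ref{lem:ops}, $S$ preserves $\oplus$ and $\otimes$. In particular $S(\tanh tu)=\tanh(tTu)$, so $T$ is real homogeneous. By \eqref{eq:tangent}, applied in finite-dimensional subtriples, $T$ preserves norm distances.

For $u,v\in E$ and $t\ne0$, write $s_{\tanh tu}(\tanh tv)=\tanh(tw_t)$. Then $w_t\to2u-v$ as $t\to0$. Applying $S$ and using the same limit in $E'$ gives $Tw_t\to2Tu-Tv$. Hence $T(2u-v)=2Tu-Tv$, and $T$ is real linear.

Let $V$ be the real span of a frame $(e_i)$ of $E$. Apply Lemma \ref{lem:poly} to $S\circ\tanh|_V$, with $P=\{0,\eta e_1,\dots,\eta e_r\}$ and with $M$ the ball of a finite-dimensional subtriple of rank $r$ containing $T(V)$. It shows that $T(V)$ is maximal abelian, hence is the real span of a frame. Linear isometries of $(\R^r,\|\cdot\|_\infty)$ are signed permutations, so $(Te_i)$ is a frame. Therefore $T$ commutes with $\tanh$ on $V$. These spaces $V$ cover $E$, so $S=T|_D$.

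We finish as in \cite[Theorem 3.3]{Hat}. Preservation of $\oplus$ gives
\[
Tg_{\tanh tu}(z)=g_{\tanh tTu}(Tz).
\]
By \eqref{eq:flow}, $T\{z,u,z\}=\{Tz,Tu,Tz\}$. Scaling and polarization show that $T$ is a triple homomorphism. If two pairs $(b,T)$ represent $f$, the corresponding real-analytic maps on $D$ agree on $U$, hence on $D$. So the pairs coincide.

Each member $e$ of a frame is a minimal tripotent, and so is $Te$. From $\{Te,Te,T(ie)\}=T(ie)$ we get $T(ie)\in\C\,Te$, and thus $T(\C e)=\C\,Te$. So $T(E)$ is a closed complex subtriple of $E'$, and $S$ is a bijective Kobayashi isometry onto its unit ball. If $D$ is irreducible, such a bijection is holomorphic or antiholomorphic by \cite[Corollary 3.4]{Hat}.

(ii) A symmetric cone of rank $r$ is a simply connected Riemannian symmetric space of nonpositive curvature and rank $r$. Its maximal abelian subspaces at the unit $e$ are the spans of Jordan frames \cite{FK}. Its geodesic symmetries $x\mapsto U_ax^{-1}$, where $U_a$ is the quadratic representation, preserve both metrics.

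If $x$ has eigenvalues $\lambda_i$, the Thompson distance from $e$ to $\exp x$ is $\max|\lambda_i|$. The Hilbert distance between their rays is $\max\lambda_i-\min\lambda_i$; see \cite[Section 4]{Hat}. So the cone and its projectivization are Finsler symmetric spaces of ranks $r$ and $r-1$, with polyhedral maximal flats. Apply Theorem \ref{thm:main}(c). The projective case $r=1$ is trivial.
\end{proof}

\section{The remaining hypotheses}

\subsection*{The image}
If $f$ is isometric on all of $U$, condition (a) says exactly that $f(U)$ has an interior point. For maps that are only locally isometric, an interior point of $f(U)$ is not enough, and separability cannot be removed from (b). Both claims follow from Ishiki's example \cite{Ish}.

\subsection*{The rank}
In (c), the bound $r$ for the target cannot be raised to $r+1$. Let $\gamma:\R\to\ell_\infty^2$ run periodically around the square $|x_1|+|x_2|=1$ at unit speed. Then $\gamma\times\mathrm{id}:\ell_\infty^r\to\ell_\infty^{r+1}$ is locally isometric but not injective. We do not know whether polyhedrality can be removed from (c), as it can for global maps by Theorem \ref{thm:global}.

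\subsection*{The value lines}
The last sentence of Corollary \ref{cor:ggv} needs a hypothesis on the value lines. Make $\R$ a GGV with its usual operations, once with $\phi(t)=t$ and once with $\phi(t)=t\max(1,|t|)$, transporting the value-line operations by $\phi$. The identity preserves the gyrometric on $(-\frac12,\frac12)$ but not on $\R$.

\subsection*{Connectedness}
Connectedness cannot simply be dropped \cite[Remark A.6]{Hat}. For isometric maps it can be replaced by a sharp bound on the gaps.

\begin{proposition}
Let $A,f,a,F$ be as in Lemma \ref{lem:seed}. Let $a=a_0,a_1,\dots,a_n$ be points of $A$ with
\[
d(a_i,a_{i+1})<2\dist(a_i,X\setminus A)\qquad(0\le i<n).
\]
Then $f(a_n)=F(a_n)$. The constant $2$ cannot be increased.
\end{proposition}

\begin{proof}
The points $a_i$ with $i<n$ are interior to $A$. Apply Lemma \ref{lem:double} to $F^{-1}\circ f$ at $a_0,\dots,a_{n-1}$ in turn.

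For sharpness, take $X=Y=\ell_\infty^2$, $a=0$, and
\[
A=B(0,1)\cup B((2+2\varepsilon,0),\varepsilon)\subset B(0,2+3\varepsilon).
\]
Let $f$ be the identity on the first ball and $(x_1,x_2)\mapsto(x_1,-x_2)$ on the second. For $y$ in the first ball and $x$ in the second, $x_1-y_1>1+\varepsilon>|x_2|+|y_2|$. So $f$ is an isometry of $A$ onto itself. Here $F$ is the identity, but $f$ is not.
\end{proof}

\end{document}
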